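\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title[Blowup for the 3D weak-advection Euler model]{Self-similar blowup on the symmetry axis for the three-dimensional weak-advection Euler model}
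\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove finite-time blowup for the three-dimensional axisymmetric Euler equations with weakened advection, the energy-conserving model of Hou, Jin and Liu, for every sufficiently small advection strength $a>0$. There is no boundary and no force, and the initial data are real-analytic and rapidly decaying. The singularity forms at the origin. It is asymptotically self-similar, with different radial and axial scales, and it is stable in a class of analytic data of codimension two. A second family of solutions shows that the focusing profile found by Hou, Qin and Wang for the one-dimensional Hou--Li model is the blowup profile, along the axis, of a three-dimensional solution of finite energy. The proof constructs a pressureless profile in two variables and controls the pressure on a complex domain adapted to the self-similar flow. It uses no computer assistance.
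\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the three-dimensional inviscid weak-advection model
\begin{equation}\label{eq:model}
\begin{aligned}
(u_1)_t+a\big(u^r(u_1)_r+u^z(u_1)_z\big)&=2(\psi_1)_zu_1,\\
(\omega_1)_t+a\big(u^r(\omega_1)_r+u^z(\omega_1)_z\big)&=(u_1^2)_z,\\
-\big(\partial_r^2+\tfrac3r\partial_r+\partial_z^2\big)\psi_1&=\omega_1,\\
u^r=-r(\psi_1)_z,\qquad u^z&=2\psi_1+r(\psi_1)_r,
\end{aligned}
\end{equation}
for axisymmetric functions on $\R^3$. When $a=1$, these are the axisymmetric Euler equations, with swirl $u^\theta=ru_1$ and angular vorticity $\omega^\theta=r\omega_1$. Hou, Jin and Liu \cite{HJL} introduced the parameter $a$ to measure how strongly advection opposes vortex stretching. The model keeps incompressibility and the full Biot--Savart law, and for $0\le a<2$ it conserves the energy
\begin{equation}\label{eq:energy}
\int\Big((u^r)^2+(u^z)^2+\frac{(u^\theta)^2}{2-a}\Big)\,r\,dr\,dz .
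\end{equation}
The question behind it is whether a smooth axisymmetric flow of finite energy can collapse self-similarly at a point of its axis.

For the Euler equations, the self-similar constructions known to us require limited regularity or a boundary. Elgindi \cite{Elgindi} obtained blowup with $C^{1,\alpha}$ velocity for small $\alpha$. Chen \cite{Chen} and Shao, Wei, Zhang and Zhang \cite{SWZZ} constructed self-similar solutions for all $\alpha<1/3$. Chen and Hou \cite{ChenHou} proved nearly self-similar blowup from smooth data on the wall of a cylinder. Smooth data on $\R^3$ were reached in 2026 by a different method, the multi-scale cascade, which goes back to C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ}. See \cite{AB} for axisymmetric flows with a smooth force, \cite{OpenAI} for unforced flows without axisymmetry, and Shao, Wei and Zhang \cite{SWZ} for unforced axisymmetric flows. These constructions place infinitely many oscillatory layers in the initial data and do not produce a self-similar profile. The singularity in \cite{SWZ} lies on a circle away from the axis.

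For \eqref{eq:model} with weak advection, Hou, Jin and Liu \cite{HJL} observed numerically a self-similar singularity that travels along the axis. The endpoint $a=0$ is the Hou--Lei model \cite{HouLei}, which has no transport terms. Blowup for that model was proved under particular boundary conditions in \cite{HSW,HLLWZ}. We know of no earlier proof, for any $a>0$, of self-similar blowup for \eqref{eq:model} on $\R^3$ from smooth data of finite energy.

More is known in one dimension. Solutions of \eqref{eq:model} that do not depend on $r$ obey the weak-advection Hou--Li model. Hou and Li \cite{HouLi} proved global regularity for $a=1$, and Hou and Wang \cite{HouWang} proved blowup for $a<1$ close to $1$. Hou, Qin and Wang \cite[Theorem 1.3]{HQW} constructed, for $0<a\le1$, exact self-similar solutions on the line with length scale $(T-t)^{2/a-3}$. Their profile solves
\begin{equation}\label{eq:HQW}
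\begin{aligned}
\big((\tfrac2a-3)Z+a\widetilde U\big)\widetilde\Theta_Z&=(2\widetilde U_Z-2)\widetilde\Theta,\\
\big((\tfrac2a-3)Z+a\widetilde U\big)\widetilde\Omega_Z&=(2-\tfrac2a)\widetilde\Omega+\widetilde\Theta_Z,\qquad
-\widetilde U_{ZZ}=2\widetilde\Omega,\quad \widetilde U_Z(\pm\infty)=0 .
\end{aligned}
\end{equation}
For $a\le2/3$ it is, up to scaling, the only smooth solution with $\widetilde U,\widetilde\Omega$ odd, $\widetilde\Theta$ even, $\widetilde\Omega,\widetilde\Theta$ of full support, and $\widetilde U_Z(0),\widetilde\Omega_Z(0),\widetilde\Theta_{ZZ}(0)>0$. As flows on $\R^3$, all these one-dimensional solutions have infinite energy, so they do not by themselves give a singularity of a decaying flow.

We construct such singularities for small $a$. Put $\theta:=u_1^2$, so that the evolution equations in \eqref{eq:model} become
\begin{equation}\label{eq:theta}
\theta_t+a(u^r\theta_r+u^z\theta_z)=4(\psi_1)_z\theta,\qquad
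(\omega_1)_t+a\big(u^r(\omega_1)_r+u^z(\omega_1)_z\big)=\theta_z .
\end{equation}
We regard $\Delta_4:=\partial_r^2+\frac3r\partial_r$ and $\Delta_5:=\Delta_4+\partial_z^2$ as Laplacians on $\R^4$ and $\R^5$. A solution is called \emph{regular} on $[0,T)$ if it is smooth, if $\omega_1$ and $u_1$ (or $\theta$) are Schwartz functions locally uniformly in time, and if $\psi_1=(-\Delta_5)^{-1}\omega_1$. Regular solutions are determined by their initial data and conserve \eqref{eq:energy}; see Lemma~\ref{lem:unique}. Given $T,L_r,L_z>0$ and exponents $c_r,c_z$, we write
\begin{equation}\label{eq:scales}
\tau=T-t,\qquad \ell_r=L_r(\tau/T)^{c_r},\qquad \ell_z=L_z(\tau/T)^{c_z},\qquad R=\frac r{\ell_r},\qquad Z=\frac z{\ell_z}.
\end{equation}

\begin{theorem}[Self-similar blowup from analytic data]\label{thm:main}
There is $a_0>0$ such that the following holds for every $0<a<a_0$. Let
\[
c_r=\frac{2+3a}{4a},\qquad c_z=\frac{2-5a}{2a}.
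\]
There exist $T,L_r,L_z>0$, bounded real-analytic profiles $\bar v,\bar U$, and a regular solution of \eqref{eq:model} on $\R^3\times[0,T)$ with the following properties.
\begin{enumerate}
\item Initially $u_1,\omega_1,\psi_1$ are real-analytic Schwartz functions. In particular, the energy is finite.
\item Uniformly on $\R^3$ as $t\to T$,
\[
(\psi_1)_z=\frac{\bar v(R,Z)+O(\tau^{1/10})}{a\tau},\qquad
u_1=\frac{2\sqrt{2-a}}{a\tau}\Big(\bar U(R,Z)+O(\tau^{1/10})\Big).
\]
Here $\bar v(0,0)=1$, and $\bar U>0$ away from the origin. Thus the solution blows up at time $T$.
\item For $t$ near $T$, $\|\omega^\theta(t)\|_{L^\infty}\ge c\,\tau^{-1-(c_z-c_r)}$ with $c>0$.
\item Outside any neighborhood of the origin, $u_1$ and $(\psi_1)_z$ stay bounded up to time $T$.
\end{enumerate}
The blowup is stable in a class of analytic data of codimension two, described in Theorem~\ref{thm:stable}.
\end{theorem}

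\begin{theorem}[The Hou--Qin--Wang profile in three dimensions]\label{thm:lift}
Let $0<a<a_0$, $c_r=\frac{2+a}{2a}$ and $c_z=\frac2a-3$. There exist $T,L_r,L_z>0$, bounded real-analytic profiles $\bar v,\bar U$, and a regular solution of \eqref{eq:theta} on $\R^3\times[0,T)$ with the following properties.
\begin{enumerate}
\item Initially $\theta,\omega_1,\psi_1$ are real-analytic Schwartz functions, and $\theta>0$ away from the origin.
\item Uniformly on $\R^3$ as $t\to T$,
\[
(\psi_1)_z=\frac{\bar v(R,Z)+O(\tau^{1/10})}{a\tau},\qquad
\theta=\frac{4(2-a)}{a^2\tau^2}\Big(\bar U(R,Z)+O(\tau^{1/10})\Big).
\]
\item On the axis, the rescaled solution converges locally uniformly in $Z$ to the profile \eqref{eq:HQW} of \cite{HQW}:
\[
\big(\tau\ell_z\,\omega_1,\ 2\tau\ell_z^{-1}\psi_1,\ \tau^2\theta\big)(0,\ell_zZ,t)\longrightarrow(\widetilde\Omega,\widetilde U,\widetilde\Theta)(Z).
\]
\end{enumerate}
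Statements (3) and (4) of Theorem~\ref{thm:main}, and its stability statement, hold here as well.
\end{theorem}

Table~\ref{tab:regimes} compares the two families, which we index by $m\in\{1,2\}$. In Theorem~\ref{thm:lift} the unknowns $\theta,\omega_1$ are smooth, but $u_1=\sqrt\theta$ is only Lipschitz at the origin. In Theorem~\ref{thm:main} the whole initial velocity is analytic.

\begin{table}[htbp]
\centering
\caption{The two families of blowup solutions.}\label{tab:regimes}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccccc}
\toprule
Theorem & $m$ & Leading term of $\bar U^m$ at the origin & $c_r$ & $c_z$\\
\midrule
\ref{thm:main} & $2$ & $(Z^2+R^4)^2$ & $\frac1{2a}+\frac34$ & $\frac1a-\frac52$\\
\ref{thm:lift} & $1$ & $Z^2+R^4$ & $\frac1a+\frac12$ & $\frac2a-3$\\
\bottomrule
\end{tabular}
\end{table}

The mechanism is the following. A thin layer of fluid moves toward the axis. The swirl turns back every particle except the one at the origin, where the swirl vanishes. There the strain $v=a(\psi_1)_z$ obeys $v_t=v^2+p_r/r$, where $p$ is the pressure. Since $c_z>c_r$, the collapsing region becomes flatter and flatter, and the pressure term becomes negligible. The difficulty is that the shear across the layer exceeds the collapse rate $1/\tau$ by the unbounded factor $\ell_r/\ell_z$. Estimates that are uniform in this factor lose a derivative, as one expects from the Kelvin--Helmholtz instability. We work with holomorphic functions on a complex domain that the self-similar flow crosses outward. This gains one derivative, and for small $a$ the gain dominates the loss everywhere, including the far field.

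Several ingredients come from earlier work. Chen \cite{Chen} lifted a one-dimensional profile on the axis to three dimensions, in the $C^{1,\alpha}$ setting without swirl. Our pressureless system resembles the inviscid Prandtl equations, for which Collot, Ghoul and Masmoudi \cite{CGM} built anisotropic profiles through volume-preserving changes of variables. The use of analyticity in thin-layer limits is classical \cite{SC}, and our norms are of the type used by Nagumo and Walter for the Cauchy--Kovalevskaya theorem \cite{Walter}. Damping by weights that are singular at the origin follows \cite{CHH,Elgindi}.

The results have clear limits. We do not compute $a_0$. The profiles below flatten only for $a<2/(6m+1)$, so they cannot be used for the Euler equations themselves. Our singularity has a fixed center and differs from the traveling one computed in \cite{HJL}. We do not claim stability under non-analytic perturbations.

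Section~2 constructs the profiles. Section~3 constructs solutions of the full rescaled equations that converge to them. Section~4 returns to the physical variables and proves the two theorems.

\section{Anisotropic Self-Similar Profiles}

We first write \eqref{eq:theta} so that the pressure appears in a single term. Without that term, the profile equations reduce to two ODEs. We solve these near the origin, extend the solution to a complex sector, and then recover a profile in two variables.

Throughout, $m\in\{1,2\}$ and
\begin{equation}\label{eq:kappa}
\kappa:=\frac{2-a}{2ma},\qquad c_r=\kappa+1,\qquad c_z=2\kappa-2,\qquad \beta:=\frac{c_r}{c_z}.
\end{equation}
We always assume that $\kappa$ is sufficiently large, which is the condition $a<a_0$. In particular $\frac12<\beta\le\frac35$. We fix a small absolute constant $\sigma>0$, restricted only in the proofs of Proposition~\ref{prop:profile} and Lemma~\ref{lem:heat}. Constants $c,C$, and those implicit in $\lesssim$, $\approx$ and $O(\cdot)$, are \emph{independent of $\kappa$} in Sections~2 and~3. Constants that may depend on $\kappa$ are written $C_\kappa$. Finally, $\jb x=(1+|x|^2)^{1/2}$.

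\subsection{Reduced and rescaled formulation}
Let $D_r=r\partial_r$, $D_z=z\partial_z$, $D^\alpha=D_r^{\alpha_1}D_z^{\alpha_2}$, and
\[
H_rf=\int_0^1y\,f(yr,z)\,dy,\qquad H_zf=\int_0^1f(r,yz)\,dy .
\]
These operators commute with each other and with dilations of either variable, so we use the same symbols in the variables $(R,Z)$. They satisfy $(2+D_r)H_r=(1+D_z)H_z=1$. Define
\[
w[f]:=(2+D_r)H_zf,\qquad B(f_1,f_2):=2H_r\big(D_zf_1\,D_rw[f_2]-D_rf_1\,D_rf_2\big).
\]

\begin{lemma}\label{lem:reform}
Let $v,\theta,q$ be smooth and even in $r$ and in $z$, with $v$ and its spatial derivatives $C^1$ in $t$. Put $w=w[v]$ and $G=a\theta-3v^2+B(v,v)$, and suppose that
\[
v_t-vD_rv+wD_zv=v^2-a\theta+q,\qquad \Delta_5q=\Delta_4G .
\]
Then $\psi_1:=zH_zv/a$ and $\omega_1:=-\Delta_5\psi_1$ satisfy the second equation of \eqref{eq:theta}.
\end{lemma}

\begin{proof}
The field $V=a(u^re_r+u^ze_z)=-rv\,e_r+zw\,e_z$ is divergence free on $\R^3$. Let $F=V_t+V\cdot\nabla V-ar\theta e_r$. The equation for $v$ says that $F^r=-rq$. Moreover,
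\begin{align*}
\operatorname{tr}(\nabla V)^2&=(v+D_rv)^2+v^2+(2v+D_rv)^2-2D_zv\,D_rw\\
&=(2+D_r)\big(3v^2-B(v,v)\big).
\end{align*}
Hence $\operatorname{div}F=-(2+D_r)G$, that is, $\partial_zF^z=(2+D_r)(q-G)$. Since $r^{-1}\partial_r(2+D_r)=\Delta_4$, the function
\[
r^{-1}(\partial_zF^r-\partial_rF^z)=a\big((\omega_1)_t+V\cdot\nabla\omega_1-\theta_z\big)
\]
has $z$-derivative $-q_{zz}-\Delta_4(q-G)=0$. It is odd in $z$, so it vanishes.
\end{proof}

From now on $v$ denotes the rescaled strain. With \eqref{eq:scales} and $\tau=Te^{-s}$, set
\begin{equation}\label{eq:ansatz}
a(\psi_1)_z=\frac{v(R,Z,s)}\tau,\qquad a\theta=\frac{8m\kappa\,U(R,Z,s)^m}{\tau^2},\qquad
\eps(s):=\frac{\ell_z}{\ell_r}=\eps_0e^{-(c_z-c_r)s}.
\end{equation}
Note that $8m\kappa=4(2-a)/a$ and $4/a=4m\kappa+2$. Let $\cT_v=(c_r-v)D_r+(c_z+w[v])D_z$. By Lemma~\ref{lem:reform}, it suffices to solve
\begin{equation}\label{eq:rescaled}
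\begin{aligned}
v_s+\cT_vv&=v^2-v-8m\kappa U^m+P_{\eps(s)}\big(8m\kappa U^m-3v^2+B(v,v)\big),\\
U_s+\cT_vU&=\big((4\kappa+\tfrac2m)v-\tfrac2m\big)U,
\end{aligned}
\end{equation}
where $P_\eps$ is an operator satisfying
\begin{equation}\label{eq:Peq}
(\Delta_R+\eps^{-2}\partial_Z^2)P_\eps f=\Delta_Rf,\qquad \Delta_R:=\partial_R^2+\tfrac3R\partial_R .
\end{equation}
We define $P_\eps$ in Section~\ref{sec:pressure}. Formally it tends to zero with $\eps$, which leads to the profile system
\begin{equation}\label{eq:profile}
\cT_{\bar v}\bar v=\bar v^2-\bar v-8m\kappa\bar U^m,\qquad
\cT_{\bar v}\bar U=\big((4\kappa+\tfrac2m)\bar v-\tfrac2m\big)\bar U .
\end{equation}

We look for profiles that depend on $(R,Z)$ through a single variable $\eta$. Consider the ODE system
\begin{equation}\label{eq:ode}
4\lambda\eta A'=(\hat v-1)A,\qquad \lambda\eta\xi'=m\kappa A\xi,\qquad
\hat v:=A\frac{1-\xi}{1+\xi},\quad \lambda:=c_r-\hat v,
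\end{equation}
normalized by $A(0)=1$ and $\xi=\eta^m(1+O(\eta))$. Define $\hat U=\eta+O(\eta^2)$ and $\gamma$ by
\[
\hat U^m=\frac{A^2\xi}{(1+\xi)^2},\qquad \gamma=\frac{\kappa A^4}\lambda .
\]
Differentiating these expressions and using \eqref{eq:ode} gives
\begin{equation}\label{eq:ode2}
4\lambda\eta\hat v'=\hat v^2-\hat v-8m\kappa\hat U^m,\qquad
4\lambda\eta\hat U'=\big((4\kappa+\tfrac2m)\hat v-\tfrac2m\big)\hat U,\qquad
(\eta\lambda\gamma)'=\kappa\gamma .
\end{equation}

\subsection{Fixed-point argument near the origin}
The point $\eta=0$ is singular for \eqref{eq:ode}, so we begin with an integral formulation.

\begin{lemma}\label{lem:local}
The system \eqref{eq:ode} has a holomorphic solution on $|\eta|<\frac14$, real for real $\eta$, with $\xi=\eta^me^{\phi}$, $A(0)=1$, $\phi(0)=0$, and $|A-1|+|\phi|\lesssim\kappa^{-1}$. Moreover, $A=1-\frac2{4m\kappa-1}\eta^m+O(\eta^{m+1})$.
\end{lemma}

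\begin{proof}
Since $\kappa=\lambda+\hat v-1$, the system reads
\[
\eta A'=Q,\qquad \eta\phi'=m(A-1)+4mQ,\qquad Q:=\frac{(\hat v-1)A}{4\lambda}.
\]
Consider pairs $(A-1,\phi)$ of holomorphic functions on the disc that vanish at $0$ and are real on the real axis. Use the norm $4\|A-1\|_\infty+\|\phi\|_\infty$. On the closed unit ball we have $|\xi|\le e/4<1$. Thus $Q$ vanishes at $0$, and both its size and its Lipschitz constant as a function of the pair are $O(\kappa^{-1})$. By the Schwarz lemma, $f\mapsto\int_0^\eta f(y)\,dy/y$ has norm at most one on bounded holomorphic functions vanishing at $0$. The integrated system is therefore a contraction with constant $\frac12+O(\kappa^{-1})$, and it moves the center of the ball by $O(\kappa^{-1})$. This gives the solution. The expansion of $A$ follows by comparing Taylor coefficients in $\eta A'=Q$.
\end{proof}

\subsection{Extension of the solution}
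We next continue the solution to the star-shaped domain
\[
\Sigma:=\{|\eta|<\tfrac14\}\cup\{|\arg\eta|<\tfrac12\},
\]
with bounds that are uniform in $\kappa$.

\begin{lemma}\label{lem:extension}
The functions $\log A$, $\xi$, $\hat v$, $\hat U$, $\log\gamma$ extend holomorphically to $\Sigma$, and $\hat U>0$ for $\eta>0$. On $\Sigma$,
\begin{gather}
|\hat v|\lesssim|A|\lesssim\jb\eta^{-\frac1{4c_r}},\qquad
\frac1{|1+\xi|}\lesssim\jb\eta^{-\frac12}+e^{-\kappa/2},\qquad
|\hat U|^m\lesssim\frac{|A|^2}{|1+\xi|},\label{eq:ext1}\\
\jb\eta|\hat v'|\lesssim|A|\Big(\frac1\kappa+\frac1{|1+\xi|}\Big),\qquad
\jb\eta\big(|(\log A)'|+|(\log\gamma)'|\big)\lesssim\frac1\kappa .\label{eq:ext2}
\end{gather}
Consequently $\log A$ and $\log\gamma$ are $O(\kappa^{-1}\log(2+|\eta|))$, and their imaginary parts are $O(\kappa^{-1})$.
\end{lemma}

\begin{proof}
\textit{The positive axis.} For small $\eta>0$ we have $0<A<1$ and $\xi>0$. While this holds, $|\hat v|<A<1$ and $\kappa\le\lambda\le\kappa+2$, so that
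\[
-\frac1{2\kappa}\le\eta(\log A)'\le0,\qquad 0\le\eta(\log\xi)'\le2 .
\]
The solution therefore exists, with these properties, for all $\eta>0$.

On $[\frac18,e^\kappa]$ we obtain $A\ge e^{-1/2}-C/\kappa$, and hence $\eta(\log\xi)'\ge\frac12$. Thus $\xi\gtrsim\min(\eta,e^\kappa)^{1/2}$ for $\eta\ge\frac18$. In particular $\hat v\le0$ for $\eta\ge C$, and there
\[
\eta(\log A)'=-\frac{1-\hat v}{4(c_r-\hat v)}\le-\frac1{4c_r}.
\]
This proves \eqref{eq:ext1} for $\eta>0$.

\textit{The sector.} Continue along the arcs $\eta=ye^{i\vartheta}$, with $y>0$ and $|\vartheta|<\frac12$. As long as $|A|\le2$ and $\Re\xi>0$, we have $|\hat v|\le|A|$ and
\[
\partial_\vartheta\log A=O(\kappa^{-1}),\qquad \partial_\vartheta\log\xi=imA(y)+O(\kappa^{-1}).
\]
It follows that $A=A(y)(1+O(\kappa^{-1}))$, $|\xi|\approx\xi(y)$, and $|\arg\xi|\le1+C/\kappa<\pi/2$. Both conditions therefore persist. The solution extends to the sector, and $|1+\xi|\approx1+\xi(y)$ there. Together with Lemma~\ref{lem:local}, this gives \eqref{eq:ext1} on $\Sigma$.

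The bounds \eqref{eq:ext2} follow from \eqref{eq:ode} and \eqref{eq:ode2} when $|\eta|\ge\frac18$, and from Lemma~\ref{lem:local} and Cauchy's estimate when $|\eta|\le\frac18$. For the last assertion, integrate \eqref{eq:ext2} from $0$ to $|\eta|$ and then along an arc to $\eta$.
\end{proof}

\subsection{The profile in two variables}
We shall take $\eta=R^4+X^2$, where $X(R,Z)$ is determined by incompressibility. To state the estimates, let $\cS_c:=\{x\in\C:|\Im x|<c\jb{\Re x}\}$ and
\begin{equation}\label{eq:weights}
\Lambda:=1+|R|+|Z|^\beta,\qquad \rho:=\Lambda^{1/c_r},\qquad b:=\Lambda^{-1/4}+\kappa^{-1}.
\end{equation}
The factor $b$ below is essential. It says that the profile, although it decays slowly, is almost constant on each dyadic region of the far field.

\begin{proposition}\label{prop:profile}
The system \eqref{eq:profile} has a solution $(\bar v,\bar U)$ that is holomorphic on $\cS_{6\sigma}^2$, even in each variable, and real on $\R^2$, with $\bar U>0$ on $\R^2\setminus\{0\}$. Near the origin,
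\begin{equation}\label{eq:origin}
\bar v=1+O(|R|^4+|Z|^2),\qquad \bar U=R^4+Z^2+O\big((|R|^4+|Z|^2)^2\big).
\end{equation}
On $\cS_{5\sigma}^2$, with $\bar w=w[\bar v]$ and for each $\alpha\ne0$,
\begin{gather}
|\bar v|+|\bar w|\lesssim\rho^{-1},\qquad
|\Im\bar v|+|\Im\bar w|+|D^\alpha\bar v|+|D^\alpha\bar w|\lesssim b\rho^{-1},\label{eq:vbar}\\
|\bar U|+|D^\alpha\bar U|\lesssim b^2\rho^{-2/m},\label{eq:Ubar}\\
\Re\bar v\le Cb\rho^{-1}-\tfrac12\mathbf 1_{\{\Lambda\le\kappa^{16}\}}.\label{eq:sign}
\end{gather}
\end{proposition}

\begin{proof}
\textit{Step 1: the change of variables.} We solve
\begin{equation}\label{eq:XZ}
Z=\int_0^X\gamma(R^4+x^2)\,dx=X\,\Gamma(R,X),\qquad \Gamma(R,X):=\int_0^1\gamma(R^4+y^2X^2)\,dy .
\end{equation}
Fix $R,Z\in\cS_{6\sigma}$, and look for $X=Ze^\zeta$ with $\zeta$ in the closed convex set
\[
\mathcal K=\{|\Im\zeta|\le\sigma,\ \Re\zeta\le\log(2+|R|+|Z|)\}.
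\]
Every point of $\cS_{6\sigma}$ either has modulus at most $\sqrt\sigma$ or has argument within $C\sqrt\sigma$ of $\pi\mathbb Z$. In this paragraph $C$ is independent of $\sigma$. If $|Z|\le\sqrt\sigma$, then $|X|^2\le\sigma(3+|R|)^2$. So for $0\le y\le1$ we can write $R^4+y^2X^2=\eta_1+\eta_2$, where $\eta_1$ is a sum of terms with argument at most $C\sqrt\sigma$ in modulus, and $|\eta_2|\le C\sigma(1+|\eta_1|)$. For small $\sigma$ this gives
\[
R^4+y^2X^2\in\Sigma,\qquad \jb{R^4+y^2X^2}\approx1+|R|^4+y^2|X|^2 .
\]

By \eqref{eq:ext2}, $|\partial_y\log\gamma(R^4+y^2X^2)|\lesssim1/(\kappa y)$. With $\eta=R^4+X^2$, it follows that
\[
\Gamma=\gamma(\eta)\big(1+O(\kappa^{-1})\big),\qquad X\partial_X\log\Gamma=\frac{\gamma(\eta)}\Gamma-1=O(\kappa^{-1}).
\]
By the last assertion of Lemma~\ref{lem:extension}, the map $\zeta\mapsto-\log\Gamma(R,Ze^\zeta)$ sends $\mathcal K$ into itself, and it is a contraction. Iterating from $\zeta=0$ shows that its fixed point is holomorphic in $(R,Z)$, even in each variable, and real on $\R^2$. Define
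\[
\bar v=\hat v(R^4+X^2),\qquad \bar U=\hat U(R^4+X^2).
\]
Since $\gamma(0)=1$, we have $\zeta=O(|R|^4+|Z|^2)$ near the origin, and \eqref{eq:origin} follows.

\smallskip
\textit{Step 2: the equations.} By analyticity it suffices to consider real points. In the coordinates $(R,X)$, let $\mathcal V=\lambda(\eta)(R\partial_R+2X\partial_X)$. Then $\mathcal V\eta=4\lambda\eta$, so by \eqref{eq:ode2} we only have to show that $\mathcal V=\cT_{\bar v}$.

The $R$-components agree. The divergence of $\mathcal V$ with respect to $R\,dR\,dZ=\gamma R\,dR\,dX$ is $4(\eta\lambda\gamma)'/\gamma=4\kappa=2c_r+c_z$. Computing it in the coordinates $(R,Z)$ gives
\[
\partial_Z(\mathcal VZ)=c_z+(2+D_r)\bar v .
\]
As $\mathcal VZ=0$ on $Z=0$, we conclude that $\mathcal VZ=(c_z+\bar w)Z$.

\smallskip
\textit{Step 3: the estimates.} We have $|R|^4\lesssim\jb\eta$. By \eqref{eq:XZ} and \eqref{eq:ext1},
\[
|Z|\lesssim|X||A|^4\lesssim\jb\eta^{\frac12-\frac1{c_r}}=\jb\eta^{\frac1{4\beta}}.
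\]
Together with $\zeta\in\mathcal K$, this yields $\Lambda^4\lesssim\jb\eta\lesssim\Lambda^8$. Therefore $|A|\lesssim\rho^{-1}$ and $|1+\xi|^{-1}\lesssim b^4$, which gives the bounds on $|\bar v|$ and $|\bar U|$. Integrating \eqref{eq:ext2} along the arc from $|\eta|$ to $\eta$ gives $|\Im\bar v|\lesssim b\rho^{-1}$.

These bounds hold on $\cS_{6\sigma}^2$. That set contains a polydisc of radii $c\jb R,c\jb Z$ around each point of $\cS_{5\sigma}^2$, and $\Lambda$ varies by a bounded factor on the polydisc. Derivatives of a holomorphic function are controlled by the supremum of its imaginary part, by the Schwarz integral formula. This proves the derivative bounds. The bounds on $\bar w$ follow because $\Lambda(R,yZ)\ge y\Lambda(R,Z)$ for $0<y\le1$.

Finally, $\bar v=-A+2A/(1+\xi)$ and $\Re A>0$. If $\Lambda\le\kappa^{16}$, then $|\log A|\lesssim\kappa^{-1}\log\kappa$, so $\Re A\ge\frac12$. This proves \eqref{eq:sign}.
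\end{proof}

For $m=1$, the restriction to the axis is the known one-dimensional profile.

\begin{corollary}\label{cor:trace}
Let $m=1$. Then
\[
\widetilde\Omega=-\frac1a\bar v_Z(0,Z),\qquad \widetilde U=\frac2a\int_0^Z\bar v(0,y)\,dy,\qquad \widetilde\Theta=\frac{8\kappa}a\bar U(0,Z)
\]
is the whole-space profile of \cite{HQW}.
\end{corollary}

\begin{proof}
On $R=0$ we have $\cT_{\bar v}=(c_zZ+a\widetilde U)\partial_Z$, with $c_z=\frac2a-3$. The second equation of \eqref{eq:profile} and the $Z$-derivative of the first are then the two transport equations in \eqref{eq:HQW}. The condition at infinity follows from \eqref{eq:vbar}. The required signs at the origin follow from $\hat v(0)=1$, $\hat v'(0)<0$ and $\hat U'(0)=1$. Full support follows from analyticity. The uniqueness statement recalled after \eqref{eq:HQW} now applies.
\end{proof}

\section{Convergence to the Profile}

We now restore the pressure and solve \eqref{eq:rescaled} for all $s\ge0$. After introducing the function spaces, we prove two estimates for $P_\eps$. We then show that the linearized transport system gains one derivative, and close the argument with a contraction.

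\subsection{Function spaces}
Define
\[
k(y):=\jb y+\jb y^{7/8}+\jb y^{1-\frac1{8c_r}},\qquad \chi(x):=\frac{\Im x}{\sigma k(\Re x)},\qquad \cO:=\{x\in\C:|\chi(x)|<1\}.
\]
We have $\max(3,\jb y)\le k(y)\le3\jb y$ and $|k'(y)|\le3|y|/\jb y$. In particular $\cO\subset\cS_{3\sigma}$. The last two terms of $k$ make $\cO$ strictly star-shaped, in the quantitative sense that
\begin{equation}\label{eq:star}
\kappa\Big(1-\frac{yk'(y)}{k(y)}\Big)\gtrsim\kappa\jb y^{-1/8}+\jb y^{-\frac1{8c_r}}.
\end{equation}
For $Y=(R,Z)\in\cO^2$ put $d(Y):=1-\max(|\chi(R)|,|\chi(Z)|)$.

A weight $\varpi$ is \emph{admissible} if it is a finite positive combination of powers $\Lambda^{-\mu}$ with $0\le\mu\le\frac34$. All functions below are holomorphic on $\cO^2$ and even in each variable. We set
\[
\|f\|_{j,\varpi}:=\max_{|\alpha|\le j}\ \sup_{\cO^2}\frac{d^{1/2}|D^\alpha f|}\varpi .
\]

\begin{lemma}\label{lem:spaces}
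Let $\varpi,\varpi'$ and $\varpi\varpi'$ be admissible, and let $0\le j\le3$.
\begin{enumerate}
\item If $|\alpha|\le j-1$, then $|D^\alpha f|\lesssim\varpi\|f\|_{j,\varpi}$. If $|\alpha|\le j+1$, then $|D^\alpha f|\lesssim d^{-3/2}\varpi\|f\|_{j,\varpi}$.
\item If $j\ge1$, then $\|f_1f_2\|_{j,\varpi\varpi'}\lesssim\|f_1\|_{j,\varpi}\|f_2\|_{j,\varpi'}$.
\item $\|H_rf\|_{j,\varpi}+\|H_zf\|_{j,\varpi}\lesssim\|f\|_{j,\varpi}$.
\item $\|B(f_1,f_2)\|_{2,\varpi\varpi'}\lesssim\|Df_1\|_{2,\varpi}\|Df_2\|_{2,\varpi'}$, where $D=(D_r,D_z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On the path $Y_y=\Re Y+iy\Im Y$, $\frac12\le y\le1$, we have $d\ge1-y$, and $\varpi$ varies by a bounded factor. Also $|\partial_yf(Y_y)|\le2(|D_rf|+|D_zf|)(Y_y)$. Since $(1-y)^{-1/2}$ is integrable, the first bound follows. The second is Cauchy's estimate on a polydisc of radii $cd\jb R,cd\jb Z$, on which $d$ loses at most a factor two.

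(2) In the Leibniz formula at most one factor carries $j$ derivatives, so (1) applies to the other.

(3) By \eqref{eq:star}, $k(y)/y$ decreases for $y>0$. Hence multiplying $R$ or $Z$ by $y\in(0,1]$ does not decrease $d$. It increases $\varpi$ by a factor of at most $y^{-3/4}$, which is integrable.

(4) Put $\varphi_1=D_zf_1$ and $\varphi_2=D_rf_2$. By (2) and (3), only the term $H_r\Phi$ with $\Phi=\varphi_1D_rH_z\varphi_2$ needs attention, and $\|\Phi\|_{1,\varpi\varpi'}$ obeys the required bound. Since $D_rH_r=1-2H_r$, this controls every derivative of $H_r\Phi$ of order at most two except $H_rD_z^2\Phi$. For that one, $D_zH_z=1-H_z$ gives
\[
D_z^2\Phi=D_z^2\varphi_1\,D_rH_z\varphi_2+2D_z\varphi_1\,D_r(1-H_z)\varphi_2+\varphi_1\,D_rD_z(1-H_z)\varphi_2 .
\]
No factor carries three derivatives, and each product has at most one factor with two. We conclude by (1) and (3).
\end{proof}

\subsection{Estimates for the pressure}\label{sec:pressure}
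In this subsection $t$ is a heat-kernel parameter. Put $\nu:=1/(4c_z)$, and for $0<\eps\le1$ define
\[
K_t:=e^{t\Delta_R}e^{t\eps^{-2}\partial_Z^2},\qquad P_\eps f:=-\int_0^\infty\Delta_RK_tf\,dt .
\]
Here $e^{t\Delta_R}$ acts on radial functions on $\R^4$. The function $K_tf$ is defined by the values of $f$ at real points, and it is entire in $(R,Z)$.

\begin{lemma}\label{lem:heat}
Let $\varpi$ be admissible, let $\iota\in\{0,\frac12\}$, and suppose that $|f|\le d^{-\iota}\varpi\rho^{-1/4}$ on $\cO^2$. Put
\[
L=\max(\jb R,\eps\jb Z),\qquad e_t=\min(1,\sqrt t/L),\qquad M_t=\min\big(1,(\eps/\sqrt t)^\nu\big).
\]
Then on $\cO^2$,
\begin{gather}
|K_tf|+|t\Delta_RK_tf|\lesssim\varpi M_t\max(d,e_t)^{-\iota},\label{eq:heat1}\\
|t\Delta_RK_tf|\lesssim\varpi M_t\,d^{-\iota}\frac{\sqrt t}{d\jb R},\qquad
|t\eps^{-2}\partial_Z^2K_tf|\lesssim\varpi\,d^{-\iota}\frac{\sqrt t}{d\eps\jb Z}.\label{eq:heat2}
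\end{gather}
The same bounds hold if $\eps$ is replaced in $K_t$ by a complex $\eps'$ with $|\eps'-\eps|\le\eps/10$.
\end{lemma}

\begin{proof}
\textit{Step 1: extension to $\C^4$.} Let $x\in\C^4$ satisfy $|\Im x|=\mu k(|\Re x|)$ with $\mu<\sigma$, and write $\sqrt{x\cdot x}=y_1+iy_2$. Then $y_1^2-y_2^2=|\Re x|^2-|\Im x|^2$ and $y_1^2+y_2^2\le|x|^2$. Hence $|y_1|\le|\Re x|$ and $\jb{y_1}\approx\jb x$. For small $\sigma$, the function $y^2-\mu^2k(y)^2$ increases on $[0,\infty)$. Therefore
\[
y_2^2=y_1^2-|\Re x|^2+\mu^2k(|\Re x|)^2\le\mu^2k(y_1)^2,
\]
that is, $|\chi(\sqrt{x\cdot x})|\le\mu/\sigma$. Since $f$ is even, $F(x,Z):=f(\sqrt{x\cdot x},Z)$ is holomorphic on $\{|\Im x|<\sigma k(|\Re x|)\}\times\cO$. It satisfies the bound assumed for $f$, up to a constant, with $\mu/\sigma$ in place of $|\chi(R)|$ and $|x|$ in place of $|R|$.

\smallskip
\textit{Step 2: deformation of the contour.} Let $\mathbf e$ be the first coordinate vector of $\R^4$. The value $K_tf(R,Z)$ is the integral of $F(x',Z')$ against the Gaussian kernel evaluated at $(R\mathbf e-x',Z-Z')$. By Cauchy's theorem in $x_1'$ and in $Z'$, for any $\chi_1,\chi_2\in(-1,1)$ we may integrate over
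\[
x'=y+i\sigma\chi_1k(|y|)\mathbf e,\qquad Z'=\zeta+i\sigma\chi_2k(\zeta),\qquad (y,\zeta)\in\R^4\times\R .
\]
Take $(\chi_1,\chi_2)=(1-e)(\chi(R),\chi(Z))$ with $0\le e\le e_t$. On this contour the function $d$ is at least $\max(d(Y),e)$, and
\[
|\Im(R\mathbf e-x')|\le3\sigma\big(\sqrt t+|(\Re R)\mathbf e-y|\big),\qquad
|\Im(Z-Z')|\le3\sigma\big(\sqrt t/\eps+|\Re Z-\zeta|\big).
\]
For small $\sigma$, the kernels of $K_t$, $t\Delta_RK_t$ and $t\eps^{-2}\partial_Z^2K_t$ are therefore bounded by
\begin{equation}\label{eq:gauss}
C\eps t^{-5/2}\exp\Big(-c\,\frac{|(\Re R)\mathbf e-y|^2+\eps^2|\Re Z-\zeta|^2}t\Big).
\end{equation}
This remains true with $\eps'$ in place of $\eps$ in the kernels.

For $0\le\mu\le\frac45$, the average of $\jb y^{-\mu}$ against a Gaussian of center $y_0$ and width $l$ is $O((\jb{y_0}+l)^{-\mu})$, in dimension one or four. Since $\Lambda^{-\mu}\approx\min(\jb R^{-\mu},\jb Z^{-\beta\mu})$, the integral of $\Lambda^{-\mu}$ against \eqref{eq:gauss} is $O((\Lambda+(\sqrt t/\eps)^\beta)^{-\mu})$. As $\beta/(4c_r)=\nu$, the integral of $\varpi':=\varpi\rho^{-1/4}$ is $O(\varpi(Y)M_t)$. Choosing $e=e_t$ proves \eqref{eq:heat1}.

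\smallskip
\textit{Step 3: cancellation.} Now take $e=0$, so that the contour passes through $(R\mathbf e,Z)$. The kernel of $\Delta_RK_t$ has integral zero in $x'$, so we may subtract $F(R\mathbf e,Z')$ from $F(x',Z')$. With $d=d(Y)$,
\[
|F(x',Z')-F(R\mathbf e,Z')|\lesssim\frac{|(\Re R)\mathbf e-y|}{d\jb R}\,d^{-\iota}\big(\varpi'(|y|,Z')+\varpi'(R,Z')\big).
\]
This follows from Cauchy's estimate when the fraction is small, and from the triangle inequality otherwise. Integrating against \eqref{eq:gauss} gives the first bound in \eqref{eq:heat2}. Subtracting $F(x',Z)$ instead gives the second.
\end{proof}

The next proposition says that $P_\eps$ is bounded uniformly in $\eps$, and that it is small at the cost of one derivative.

\begin{proposition}\label{prop:pressure}
For admissible $\varpi$, $0<\eps\le1$ and $0\le j\le2$,
\begin{align}
\|P_\eps f\|_{j,\varpi}&\lesssim(1+\kappa\eps^\nu)\|f\|_{j,\varpi\rho^{-1/4}},\label{eq:P1}\\
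\|P_\eps f\|_{j,\varpi}&\lesssim\kappa\eps^\nu\|f\|_{j+1,\varpi\rho^{-1/4}}.\label{eq:P2}
\end{align}
The operator $\eps\partial_\eps P_\eps$ obeys the same bounds, and \eqref{eq:Peq} holds.
\end{proposition}

\begin{proof}
First let $j=0$, and normalize the norms on the right to one. For \eqref{eq:P1}, apply Lemma~\ref{lem:heat} with $\iota=\frac12$ and put $t_*=(dL)^2$.

If $L=\jb R$, the first bound in \eqref{eq:heat2} shows that the interval $(0,t_*)$ contributes $O(\varpi d^{-1/2})$. If $L=\eps\jb Z$, write
\[
\Delta_RK_t=\partial_tK_t-\eps^{-2}\partial_Z^2K_t .
\]
The same conclusion then follows from \eqref{eq:heat1} and the second bound in \eqref{eq:heat2}. By \eqref{eq:heat1}, the rest of the integral is at most a constant times
\[
\varpi\int_{t_*}^{L^2}\Big(\frac{\sqrt t}L\Big)^{-1/2}\frac{dt}t+\varpi\int_1^\infty\Big(\frac\eps{\sqrt t}\Big)^\nu\frac{dt}t\lesssim\varpi\big(d^{-1/2}+\kappa\eps^\nu\big).
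\]

For \eqref{eq:P2}, Lemma~\ref{lem:spaces}(1) allows us to take $\iota=0$. Then
\[
|P_\eps f|\lesssim\varpi\int_0^\infty\Big(\frac\eps{\sqrt t}\Big)^\nu\min\Big(1,\frac{\sqrt t}d\Big)\frac{dt}t\lesssim\kappa\eps^\nu d^{-\nu}\varpi\le\kappa\eps^\nu d^{-1/2}\varpi .
\]

The integral defining $P_{\eps'}f$ converges locally uniformly, so it is holomorphic in $Y$ and $\eps'$, and it obeys the same bounds. By Cauchy's estimate in $\eps'$, these bounds also hold for $(\eps\partial_\eps)^iP_\eps$, $i\le3$.

Dilating one of the two variables in $P_\eps$ only rescales $\eps$. Differentiating this relation at real points, and continuing analytically, gives
\[
D_rP_\eps=P_\eps D_r-\eps\partial_\eps P_\eps,\qquad D_zP_\eps=P_\eps D_z+\eps\partial_\eps P_\eps .
\]
The cases $j=1,2$ follow. Finally, at real points,
\[
(\Delta_R+\eps^{-2}\partial_Z^2)P_\eps f=-\int_0^\infty\partial_t\Delta_RK_tf\,dt=\Delta_Rf . \qedhere
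\]
\end{proof}

\subsection{The linearized system}
Write $(v,U)=\bar W+W$, where $\bar W=(\bar v,\bar U)$ and $W=(f,h)$. The system \eqref{eq:rescaled} becomes
\begin{equation}\label{eq:pert}
W_s+\cL W=\cF(W),\qquad \cL=\cL_0+\cL_1 .
\end{equation}
The linear operators are
\begin{gather*}
\cL_0W=\cT_{\bar v}W-\cA W,\qquad \cL_1W=(-fD_r+w[f]D_z)\bar W,\\
\cA=\begin{pmatrix}2\bar v-1&-8m^2\kappa\bar U^{m-1}\\ (4\kappa+\frac2m)\bar U&(4\kappa+\frac2m)\bar v-\frac2m\end{pmatrix}.
\end{gather*}
The remaining terms are $\cF(W)=\mathcal N(W)+(P_{\eps(s)}G,0)$, where $G=8m\kappa U^m-3v^2+B(v,v)$ and
\[
\mathcal N(W)=(fD_r-w[f]D_z)W+\big(f^2-8m(m-1)\kappa h^2,\ (4\kappa+\tfrac2m)fh\big).
\]

Let $\mathcal C$ be the class of pairs $(f,h)$ that are real on $\R^2$ and satisfy $h(0)=\partial_R^2h(0)=0$. For such a pair, let $JW\in\R^3$ consist of $f(0)$ and the Taylor coefficients of $R^4$ and $Z^2$ in $h$. By \eqref{eq:origin}, the maps $\cL$ and $\cF$ preserve $\mathcal C$, and $\cL_0,\cL_1$ preserve $\mathcal C_0:=\ker J$. Comparing Taylor coefficients gives
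\begin{equation}\label{eq:modes}
J\cL=-\cM J,\qquad \cM x:=x_1\big(1,\ 4\kappa+\tfrac2m+4,\ 4\kappa+\tfrac2m-4\big).
\end{equation}
These three modes correspond to the choice of $T$, $L_r$ and $L_z$.

Define the admissible weights
\[
\varpi_1=\rho^{-9/10},\qquad \varpi_2=b\rho^{1/10-2/m},\qquad g=\kappa b\rho^{-1/4}=(\kappa\Lambda^{-1/4}+1)\rho^{-1/4},
\]
and the norms
\begin{gather*}
\|W\|=\|f\|_{3,\varpi_1}+\|h\|_{3,\varpi_2},\qquad \|W\|_\X=\sup_{s\ge0}e^{s/10}\|W(s)\|,\\
\|F\|_\Y=\sup_{s\ge0}e^{s/10}\big(\|F_1(s)\|_{2,g\varpi_1}+\|F_2(s)\|_{2,g\varpi_2}\big).
\end{gather*}
The Banach spaces $\X$ and $\Y$ consist of continuous functions on $\cO^2\times[0,\infty)$ that lie in $\mathcal C$ for each $s$ and have finite norm.

The weight $g$ measures the speed at which the characteristics
\[
R'=(c_r-\bar v)R,\qquad Z'=(c_z+\bar w)Z
\]
approach the boundary of $\cO^2$. From here on, a prime denotes differentiation along these curves. By \eqref{eq:vbar},
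\begin{equation}\label{eq:rates}
(\log|R|)'=\kappa+O(1),\qquad (\log|Z|)'=2\kappa+O(1),\qquad (\log\Lambda)'\le c_r+C\rho^{-1}.
\end{equation}
Let $\mathbb B=\{|R|\le\sigma,\ |Z|\le\sigma\}$. A characteristic that leaves $\mathbb B$ does not return.

\begin{lemma}\label{lem:flow}
The backward flow preserves $\cO^2$. If $Y(s)\in\cO^2$ and $s_1\le s$, then
\begin{equation}\label{eq:dist}
d(Y(s_1))\ge\min\Big\{\frac12,\ d(Y(s))+c\int_{s_1}^sg\Big\}.
\end{equation}
If in addition the characteristic lies outside $\mathbb B$ on $(s_1,s]$, then
\begin{equation}\label{eq:gain}
\int_{s_1}^sg\lesssim1,\qquad \int_{s_1}^sg\,d^{-3/2}\lesssim d(Y(s))^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Each coordinate $x\in\{R,Z\}$ satisfies $x'=\mu x$, where $\Re\mu\ge\kappa/2$ and $|\Im\mu|\lesssim b\rho^{-1}\le g/\kappa$. With $y=\Re x$, we compute
\[
\chi(x)'=\Re\mu\Big(1-\frac{yk'(y)}{k(y)}\Big)\chi(x)+O(|\Im\mu|).
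\]
Since $\jb x\lesssim\Lambda^2$, the right side of \eqref{eq:star} is at least $cg$. For large $\kappa$ we obtain $|\chi(x)|'\ge cg$ whenever $\frac12\le|\chi(x)|\le1$. This proves backward invariance and \eqref{eq:dist}.

Outside $\mathbb B$, \eqref{eq:rates} gives $\Lambda\gtrsim e^{\kappa y/4}$ at time $s_1+y$. Hence $g\lesssim\kappa e^{-\kappa y/16}+e^{-y/20}$ there, which proves the first bound in \eqref{eq:gain}. For the second, insert \eqref{eq:dist} and use $\int g$ as the variable of integration.
\end{proof}

We can now solve the linear problem with a gain of one derivative and a constant independent of $\kappa$.

\begin{proposition}\label{prop:linear}
Let $W_0\in\mathcal C_0$ have finite norm, and let $F\in\Y$ take values in $\mathcal C_0$. Then $W_s+\cL W=F$, $W(0)=W_0$, has a unique solution in $\X$ with values in $\mathcal C_0$, and
\[
\|W\|_\X\lesssim\|W_0\|+\|F\|_\Y .
\]
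\end{proposition}

\begin{proof}
We first replace $\cL$ by $\cL_0$. Integration along backward characteristics then gives a unique solution, which is holomorphic on $\cO^2$, even in each variable, and real on $\R^2$. We claim that, for $W_0$ and $F(s)$ in $\mathcal C_0$,
\begin{equation}\label{eq:claim}
\begin{gathered}
|W_{0,i}|\le M\varpi_id^{-1/2}\quad\text{and}\quad |F_i|\le Me^{-s/10}g\varpi_id^{-3/2}\quad(i=1,2)\\
\text{imply}\qquad |W_i|\lesssim Me^{-s/10}\varpi_id^{-1/2}\quad(i=1,2).
\end{gathered}
\end{equation}

\textit{Step 1: inside $\mathbb B$.} Let $N=|R|^2+|Z|$, so that $N'/N=2\kappa+O(1)$. On the polydisc $2\mathbb B$ we have $d\ge\frac13$, $\varpi_i\approx1$ and $g\lesssim\kappa$. Since $F(s)\in\mathcal C_0$, Taylor expansion gives
\[
\frac{|F_1|}N+\frac{|F_2|}{N^3}\lesssim\kappa Me^{-s/10}\qquad\text{on }\mathbb B .
\]
The corresponding quantity for $W_0$ is $O(M)$. Put $p_1=|f|/N$ and $p_2=|h|/N^3$. By \eqref{eq:origin}, $|\bar v-1|+|\bar U|\lesssim N^2$, and therefore
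\begin{align*}
p_1'&\le-(2\kappa-C)p_1+C\kappa N^2p_2+C\kappa Me^{-s/10},\\
p_2'&\le-(2\kappa-C)p_2+C\kappa N^2p_2+C_1\kappa p_1+C\kappa Me^{-s/10},
\end{align*}
with a constant $C_1\ge1$. Thus $p=2C_1p_1+p_2$ satisfies
\[
p'\le(-\kappa+C\kappa N^2)p+C\kappa Me^{-s/10}.
\]
Along the part of a characteristic inside $\mathbb B$ we have $\int\kappa N^2\lesssim1$. Hence $p\lesssim Me^{-s/10}$. This proves \eqref{eq:claim} on $\mathbb B$ and shows that $W(s)\in\mathcal C_0$.

\smallskip
\textit{Step 2: outside $\mathbb B$.} By \eqref{eq:vbar} and \eqref{eq:Ubar},
\begin{equation}\label{eq:Aij}
|D^\alpha\cA_{ij}|\,\varpi_j\lesssim g\varpi_i\qquad\text{if }i\ne j\text{ or }\alpha\ne0 .
\end{equation}
We also claim that
\begin{equation}\label{eq:diag}
\Re\cA_{ii}+\tfrac1{10}-(\log\varpi_i)'\le Cg,\qquad i=1,2 .
\end{equation}
By \eqref{eq:rates}, $(\log\rho)'\le1+C\rho^{-1}$. For $i=1$ the left side of \eqref{eq:diag} is therefore at most $C\rho^{-1}$. For $i=2$ it is at most
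\[
(4\kappa+\tfrac2m)\Re\bar v-(\log b)'+C\rho^{-1},\qquad\text{where}\quad
-(\log b)'\le\frac{\kappa\Lambda^{-1/4}}b\le\min(\kappa,\kappa^2\Lambda^{-1/4}).
\]
Now use \eqref{eq:sign}. Its first term contributes at most $Cg$. If $\Lambda\le\kappa^{16}$, its negative term absorbs $-(\log b)'$. If $\Lambda>\kappa^{16}$, then $\kappa^2\Lambda^{-1/4}\le\Lambda^{-1/8}\le g$. This proves \eqref{eq:diag}.

It follows that $\tilde p=e^{s/10}(|f|/\varpi_1+|h|/\varpi_2)$ satisfies
\[
\tilde p'\le Cg\tilde p+2Mg\,d^{-3/2}.
\]
Follow the characteristic backward from $Y(s)\notin\mathbb B$ until it meets $\mathbb B$ or reaches time zero. At that time $\tilde p\lesssim Md(Y(s))^{-1/2}$, by Step~1 or by \eqref{eq:dist}. Gronwall's inequality and \eqref{eq:gain} finish the proof of \eqref{eq:claim}.

\smallskip
\textit{Step 3: derivatives.} Let $M=\|W_0\|+\|F\|_\Y$. We show by induction on $j\le3$ that $\|W_i(s)\|_{j,\varpi_i}\lesssim Me^{-s/10}$. The case $j=0$ is \eqref{eq:claim}. For $|\alpha|=j\ge1$,
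\[
(\partial_s+\cL_0)D^\alpha W=D^\alpha F+[\cL_0,D^\alpha]W,
\]
and the right side lies in $\mathcal C_0$. The commutator contains derivatives of $W$ of order at most $j$, with coefficients controlled by \eqref{eq:vbar} and \eqref{eq:Aij}. By the induction hypothesis and the second bound in Lemma~\ref{lem:spaces}(1), the $i$th component of the right side is $O(Me^{-s/10}g\varpi_id^{-3/2})$. So \eqref{eq:claim} applies to $D^\alpha W$.

\smallskip
\textit{Step 4: the operator $\cL_1$.} We have $b\rho^{-1}\le g/\kappa$ and $b^2\rho^{-2/m}\varpi_1=b\rho^{-1}\varpi_2$. Lemma~\ref{lem:spaces} and Proposition~\ref{prop:profile} thus give
\[
\|\cL_1W\|_\Y\lesssim\kappa^{-1}\|W\|_\X .
\]
For large $\kappa$, a Neumann series passes from $\cL_0$ to $\cL$.
\end{proof}

\subsection{Fixed-point argument for the full system}
The part of the pressure that loses a derivative is not small with $\eps$. However, it is quadratic in derivatives of $v$, so its linearization carries the factor $b=g\rho^{1/4}/\kappa$.

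\begin{lemma}\label{lem:nonlinear}
Suppose that $\kappa\eps_0^\nu\le1$ and $\|W\|_\X,\|W^*\|_\X\le\delta\le1$. Then $\|\cF(0)\|_\Y\le C_\kappa\eps_0^\nu$, and
\begin{align}
\|\cF(W)-\cF(W^*)\|_\Y&\le\big(C\kappa^{-1}+C_\kappa(\delta+\eps_0^\nu)\big)\|W-W^*\|_\X,\label{eq:F1}\\
\sup_{s\ge0}e^{s/10}\big|J\big(\cF(W)-\cF(W^*)\big)\big|&\le C_\kappa(\delta+\eps_0^\nu)\|W-W^*\|_\X .\label{eq:F2}
\end{align}
\end{lemma}

\begin{proof}
Since $\varpi_1\le g$ and $\varpi_2\lesssim\varpi_1$, Lemma~\ref{lem:spaces} shows that $\mathcal N$ comes from a bilinear map $\X\times\X\to\Y$ of norm at most $C_\kappa$. It contributes $C_\kappa\delta$ to both estimates.

For the pressure, $\beta\le\frac35$ gives
\[
\eps(s)^\nu=\eps_0^\nu e^{-(1-\beta)s/4}\le\eps_0^\nu e^{-s/10}.
\]
Let $\varpi_*=g\varpi_1\rho^{-1/4}=\kappa b\rho^{-7/5}\ge\rho^{-7/5}$. Split $G=G_0+G_1$, where
\[
G_0=8m\kappa U^m-3v^2+B(\bar v,\bar v),\qquad G_1=B(\bar v,f)+B(f,\bar v)+B(f,f).
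\]
Every term of $G_0$ decays at least like $\rho^{-9/5}$, and none contains a derivative of $W$. So $G_0$ is bounded and Lipschitz in $W$ for the norm $\|\cdot\|_{3,\varpi_*}$, with constant $C_\kappa$. By \eqref{eq:P2}, it contributes $C_\kappa\eps_0^\nu$ to all three bounds.

Next, $b\rho^{-1}\varpi_1\le\varpi_*/\kappa$ and $\varpi_1^2\le\varpi_*$. Lemma~\ref{lem:spaces}(4) and \eqref{eq:vbar} therefore give
\[
\|G_1(W)-G_1(W^*)\|_{2,\varpi_*}\lesssim(\kappa^{-1}+\delta)e^{-s/10}\|W-W^*\|_\X .
\]
Applying \eqref{eq:P1} with $j=2$ proves \eqref{eq:F1}. In \eqref{eq:F2} only the value of $P_\eps G_1$ at the origin enters, and we estimate it by \eqref{eq:P2} with $j=0$.
\end{proof}

Define $E:\R^3\to\mathcal C$ by $Ex=e^{-R^2-Z^2}(x_1,\ x_2R^4+x_3Z^2)$, so that $JE=1$.

\begin{theorem}\label{thm:rescaled}
For every sufficiently large $\kappa$ there is $\delta_*>0$ with the following property. If $W_0\in\mathcal C_0$, $\eps_0>0$ and $\|W_0\|+\eps_0^\nu\le\delta_*$, then \eqref{eq:pert} has a solution $W\in\X$ such that $(1-EJ)W(0)=W_0$ and
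\[
\|W\|_\X\le C_\kappa\big(\|W_0\|+\eps_0^\nu\big),\qquad |JW(0)|\le C_\kappa\big(\|W_0\|^2+\eps_0^\nu\big).
\]
This solution depends continuously on $(W_0,\eps_0)$.
\end{theorem}

\begin{proof}
Given $W$ in the closed ball of radius $\delta$ in $\X$, let $F=\cF(W)$ and
\[
x(s)=-\int_s^\infty e^{(s-y)\cM}JF(y)\,dy,\qquad\text{so that}\quad x_s=\cM x+JF .
\]
Since $\cM^2=\cM$, the matrix exponential is bounded by $C_\kappa$ for $y\ge s$. Hence
\begin{equation}\label{eq:x}
\sup_se^{s/10}|x(s)|\le C_\kappa\sup_se^{s/10}|JF(s)| .
\end{equation}
Let $W^\circ$ be the solution of
\[
W^\circ_s+\cL W^\circ=(1-EJ)F-(E\cM+\cL E)x,\qquad W^\circ(0)=W_0 .
\]
The right side lies in $\mathcal C_0$ by \eqref{eq:modes}, so Proposition~\ref{prop:linear} applies. The function $\mathcal R(W):=Ex+W^\circ$ satisfies $(\partial_s+\cL)\mathcal R(W)=F$. It is linear in $(W_0,F)$, and
\[
\|\mathcal R(W)\|_\X\le C\|W_0\|+C\|F\|_\Y+C_\kappa\sup_se^{s/10}|JF(s)| .
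\]
By Lemma~\ref{lem:nonlinear}, the Lipschitz constant of $\mathcal R$ is at most $C\kappa^{-1}+C_\kappa(\delta+\eps_0^\nu)$, and $\|\mathcal R(0)\|_\X\le C_\kappa(\|W_0\|+\eps_0^\nu)$.

We first require $C\kappa^{-1}\le\frac14$. This is the last restriction on $a_0$. For such $\kappa$ we choose $\delta$, and then $\delta_*$, so small that $\mathcal R$ maps the ball into itself with Lipschitz constant $\frac12$. The fixed point solves \eqref{eq:pert} and obeys the first estimate.

Since $JW(0)=x(0)$, the second estimate follows from \eqref{eq:x} and from \eqref{eq:F2} with $W^*=0$ and $\delta=\|W\|_\X$. Finally, $\mathcal R$ is continuous in $W_0$, and it is continuous in $\eps_0$ by the bounds on $\eps\partial_\eps P_\eps$. The same is therefore true of its fixed point.
\end{proof}

\section{Construction of finite-time blowup}

It remains to check that the solutions of Theorem~\ref{thm:rescaled} decay in the physical variables, and to remove the three constraints on $JW(0)$ by choosing $T,L_r,L_z$. In this section $a<a_0$ is fixed, and constants may depend on it.

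\subsection{Return to the physical variables}

\begin{lemma}\label{lem:physical}
Let $W\in\X$ solve \eqref{eq:pert}, and let $T,L_r,L_z>0$ satisfy $L_z/L_r=\eps_0$. Define $\theta$ and $\psi_1$ by \eqref{eq:ansatz}, with $\psi_1$ odd in $z$, and put $\omega_1=-\Delta_5\psi_1$. If $U$ and $\omega_1$ are initially Schwartz functions, then $(\theta,\omega_1)$ is a regular solution of \eqref{eq:theta} on $[0,T)$. If $m=2$, then $u_1=2\sqrt{2-a}\,U/(a\tau)$ gives a regular solution of \eqref{eq:model}.
\end{lemma}

\begin{proof}
Let $V=a(u^re_r+u^ze_z)$ and $\Phi=\tau^{-2/m}U$. By \eqref{eq:rescaled} and Lemma~\ref{lem:reform},
\[
\Phi_t+V\cdot\nabla\Phi=\tfrac4m(\psi_1)_z\Phi,\qquad (\omega_1)_t+V\cdot\nabla\omega_1=\theta_z .
\]
The first equation implies the equation for $\theta$, and the one for $u_1$ when $m=2$.

Fix $T'<T$ and let $t\le T'$. By Lemma~\ref{lem:spaces} and Step~1 of the proof of Lemma~\ref{lem:heat}, the functions $\Phi$ and $\psi_1/z$ are bounded and holomorphic in a fixed complex tube around $\R^5$. All their derivatives are therefore bounded, and those of $\omega_1$ grow at most linearly.

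Since $v$ and $w[v]$ are bounded, $|V(x)|\le C|x|$. Thus the flow of $V$ changes $|x|$ by a bounded factor, and $\Phi$ keeps its rapid decay. Interpolation on unit balls shows that all its derivatives decay rapidly too. The same two steps then apply to $\omega_1$.

Finally, $|\psi_1|\le C|z|\rho^{-9/10}=o(|x|)$. Hence $\psi_1-(-\Delta_5)^{-1}\omega_1$ is harmonic on $\R^5$, sublinear and odd in $z$, so it vanishes. Smoothness in time now follows from the equations.
\end{proof}

\begin{lemma}\label{lem:unique}
Regular solutions conserve \eqref{eq:energy} and are determined by their initial data.
\end{lemma}

\begin{proof}
For a regular solution, $V$ and $V_t$ are $O(|x|^{-3})$, as are their spatial derivatives. The vorticity equation says that $V_t+V\cdot\nabla V-ar\theta e_r$ is curl free. It is therefore orthogonal in $L^2(\R^3)$ to divergence-free fields. Also,
\[
(\partial_t+V\cdot\nabla)(r\theta)=-(\tfrac4a-1)\theta V^r,\qquad
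(\partial_t+V\cdot\nabla)(r^2\theta)=-(\tfrac4a-2)r\theta V^r .
\]
Testing the momentum equation with $V$ and integrating the second identity gives conservation of \eqref{eq:energy}.

For two regular solutions $(V,\theta)$ and $(V_*,\theta_*)$, write
\[
\theta V^r-\theta_*V_*^r=\theta(V^r-V_*^r)+\frac{V_*^r}r\,(r\theta-r\theta_*).
\]
The functions $\theta$, $V^r_*/r$, $\nabla V$ and $\nabla(r\theta)$ are bounded. The usual $L^2$ estimate and Gronwall's inequality therefore apply to $\|V-V_*\|_{L^2}^2+\|r\theta-r\theta_*\|_{L^2}^2$. Once $V$ is known, $u_1$ is determined by its linear transport equation.
\end{proof}

\subsection{Stability and proof of the main theorems}
The next theorem describes the class of data in which the blowup is stable. Apart from parity, the only equalities imposed are the two conditions on $U_0$ at the origin.

\begin{theorem}\label{thm:stable}
Let $m\in\{1,2\}$ and $0<a<a_0$. There are $\delta_0,\eps_*>0$ with the following property. Let $v_0,U_0$ be holomorphic on $\cS_{5\sigma}^2$, even in each variable, and real on $\R^2$. Assume that $U_0(0)=\partial_R^2U_0(0)=0$ and
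\begin{equation}\label{eq:close}
|v_0-\bar v|\le\delta_0\rho^{-9/10},\qquad |U_0-\bar U|\le\delta_0\rho^{1/10-2/m}\qquad\text{on }\cS_{5\sigma}^2 .
\end{equation}
For $0<\eps_1\le\eps_*$, define initial data by
\[
a\psi_1=\int_0^zv_0(\eps_1r,y)\,dy,\qquad a\theta=8m\kappa\,U_0(\eps_1r,z)^m,\qquad \omega_1=-\Delta_5\psi_1,
\]
and suppose that $U_0$ and $\omega_1$ are Schwartz functions. Then there exist $T,L_r,L_z>0$ and a regular solution of \eqref{eq:theta} on $[0,T)$ with these data, of the form \eqref{eq:ansatz}, such that on $\cO^2$
\begin{equation}\label{eq:conv}
|v-\bar v|\le C\tau^{1/10}\rho^{-9/10},\qquad |U-\bar U|\le C\tau^{1/10}\rho^{1/10-2/m}.
\end{equation}
\end{theorem}

\begin{proof}
Take $L_r=\mu_r/\eps_1$ and $L_z=\mu_z$, so that $\eps_0=\eps_1\mu_z/\mu_r$. In the rescaled variables the given data are
\[
\bar W+W_{\rm in}=\big(Tv_0(\mu_rR,\mu_zZ),\ T^{2/m}U_0(\mu_rR,\mu_zZ)\big).
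\]
By \eqref{eq:origin} and \eqref{eq:close}, $J(v_0,U_0)=(j_1,j_2,j_3)$ with $j_i=1+O(\delta_0)$. For $y\in\R^3$ with $|y|\le\delta_0$, define $T,\mu_r,\mu_z>0$ by
\[
Tj_1=1+y_1,\qquad T^{2/m}\mu_r^4j_2=1+y_2,\qquad T^{2/m}\mu_z^2j_3=1+y_3 .
\]
Then $JW_{\rm in}=y$, and all three parameters are $1+O(\delta_0)$.

By \eqref{eq:close} and Proposition~\ref{prop:profile}, the $i$th component of $W_{\rm in}$ is at most $C\delta_0\varpi_i$ on $\cS_{4\sigma}^2$. Since $\cO\subset\cS_{3\sigma}$, Cauchy's estimates give $\|W_{\rm in}\|\le C\delta_0$. They also show that $W_{\rm in}$ is continuous in $y$ for this norm.

Apply Theorem~\ref{thm:rescaled} with $W_0=W_{\rm in}-Ey$. The resulting map $y\mapsto JW(0)$ is continuous, and
\[
|JW(0)|\le C(\delta_0^2+\eps_*^\nu)\le\delta_0
\]
if $\delta_0$ and then $\eps_*$ are small. By Brouwer's theorem the map has a fixed point. For this $y$ we have $W(0)=W_0+Ey=W_{\rm in}$, so the solution takes the prescribed data. It is regular by Lemma~\ref{lem:physical}, and \eqref{eq:conv} follows from Lemma~\ref{lem:spaces}(1).
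\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:lift}]
Take $m=2$ for Theorem~\ref{thm:main} and $m=1$ for Theorem~\ref{thm:lift}. Then \eqref{eq:kappa} gives the stated exponents. For $L\ge1$ let
\[
v_0=\partial_Z\big(e^{-(R^2+Z^2)/L^2}ZH_z\bar v\big),\qquad U_0=e^{-(R^2+Z^2)/L^2}\,\bar U .
\]
On $\cS_{5\sigma}^2$,
\[
\rho|v_0-\bar v|+\rho^{2/m}|U_0-\bar U|\le C\min\Big(1,\frac{|R|^2+|Z|^2}{L^2}\Big).
\]
Since $\rho^{-1/10}\to0$ at infinity, \eqref{eq:close} holds for large $L$. The corresponding initial data are real-analytic Schwartz functions, and $U_0>0$ at real points other than the origin. Theorem~\ref{thm:stable} and Lemma~\ref{lem:physical} give statements (1) and (2) of both theorems, as well as stability.

Next, $\tau\rho$ is comparable to $\tau+r^{1/c_r}+|z|^{1/c_z}$. By \eqref{eq:conv} and Proposition~\ref{prop:profile},
\[
|(\psi_1)_z|\le C\big((\tau\rho)^{-1}+(\tau\rho)^{-9/10}\big),\qquad
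|\theta|^{1/m}\le C\big((\tau\rho)^{-2/m}+(\tau\rho)^{1/10-2/m}\big).
\]
Both quantities are thus bounded outside any neighborhood of the origin.

Finally, \eqref{eq:conv}, Cauchy's estimates and $\eps(s)\to0$ show that
\[
a\tau\ell_z\,\omega_1=-v_Z-\eps(s)^2Z\Delta_RH_zv\longrightarrow-\bar v_Z
\]
locally uniformly on $\R^2$. The limit is nonzero at some point with $R>0$, because $\bar v(0,0)=1$ and $\bar v$ decays as $Z\to\infty$. Hence $\|r\omega_1\|_{L^\infty}\ge c\,\ell_r/(\tau\ell_z)$ for $t$ near $T$, which is the stated lower bound. For $m=1$, restricting this limit and \eqref{eq:conv} to $R=0$ and using Corollary~\ref{cor:trace} proves statement (3) of Theorem~\ref{thm:lift}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} L. Alp\"oge and T. Buckmaster, \emph{Blowup for the Euler equations with smooth forcing}, preprint, 2026.

\bibitem{Chen} J. Chen, \emph{Asymptotically self-similar blowup for 3D incompressible Euler with $C^{1,1/3-}$ velocity I, II}, arXiv:2605.15149 and arXiv:2605.15130.

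\bibitem{ChenHou} J. Chen and T. Y. Hou, \emph{Stable nearly self-similar blowup of the 2D Boussinesq and 3D Euler equations with smooth data I, II}, arXiv:2210.07191 and arXiv:2305.05660.

\bibitem{CHH} J. Chen, T. Y. Hou and D. Huang, \emph{On the finite time blowup of the De Gregorio model for the 3D Euler equations}, Comm. Pure Appl. Math. \textbf{74} (2021), 1282--1350.

\bibitem{CGM} C. Collot, T.-E. Ghoul and N. Masmoudi, \emph{Singularities and unsteady separation for the inviscid two-dimensional Prandtl's system}, arXiv:1903.08244.

\bibitem{CMZ} D. C\'ordoba, L. Mart\'inez-Zoroa and F. Zheng, \emph{Finite time singularities to the 3D incompressible Euler equations for solutions in $C^\infty(\R^3\setminus\{0\})\cap C^{1,\alpha}\cap L^2$}, Ann. PDE \textbf{11} (2025), article 19.

\bibitem{Elgindi} T. M. Elgindi, \emph{Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$}, Ann. of Math. \textbf{194} (2021), 647--727.

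\bibitem{HJL} T. Y. Hou, T. Jin and P. Liu, \emph{Potential singularity for a family of models of the axisymmetric incompressible flow}, J. Nonlinear Sci. \textbf{28} (2018), 2217--2247.

\bibitem{HouLei} T. Y. Hou and Z. Lei, \emph{On the stabilizing effect of convection in three-dimensional incompressible flows}, Comm. Pure Appl. Math. \textbf{62} (2009), 501--564.

\bibitem{HLLWZ} T. Y. Hou, Z. Lei, G. Luo, S. Wang and C. Zou, \emph{On finite time singularity and global regularity of an axisymmetric model for the 3D Euler equations}, arXiv:1203.2980.

\bibitem{HouLi} T. Y. Hou and C. Li, \emph{Dynamic stability of the three-dimensional axisymmetric Navier--Stokes equations with swirl}, Comm. Pure Appl. Math. \textbf{61} (2008), 661--697.

\bibitem{HQW} T. Y. Hou, X. Qin and X. Wang, \emph{Exact blowup analysis for the weak-advection Hou--Li model}, arXiv:2606.26658.

\bibitem{HSW} T. Y. Hou, Z. Shi and S. Wang, \emph{On singularity formation of a 3D model for incompressible Navier--Stokes equations}, arXiv:0912.1316.

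\bibitem{HouWang} T. Y. Hou and Y. Wang, \emph{Blowup analysis for a quasi-exact 1D model of 3D Euler and Navier--Stokes}, arXiv:2306.04146.

\bibitem{OpenAI} OpenAI, \emph{Finite time blowup for the Euler equation}, preprint, 2026.

\bibitem{SC} M. Sammartino and R. E. Caflisch, \emph{Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space I, II}, Comm. Math. Phys. \textbf{192} (1998), 433--461 and 463--491.

\bibitem{SWZZ} F. Shao, D. Wei, P. Zhang and Z. Zhang, \emph{Self-similar blow-up solutions of $d$-dimensional incompressible Euler equations with $C^{1,(1-2/d)-}$ velocity}, arXiv:2605.19716.

\bibitem{SWZ} F. Shao, D. Wei and Z. Zhang, \emph{Finite-time blow-up for axisymmetric Euler equations with swirl}, arXiv:2612.10322.

\bibitem{Walter} W. Walter, \emph{An elementary proof of the Cauchy--Kowalevsky theorem}, Amer. Math. Monthly \textbf{92} (1985), 115--126.

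\end{thebibliography}

\end{document}
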